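\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\renewcommand{\vec}[1]{{\mathbf #1}}
\newcommand{\rmd}{{\mathrm d}}
\newcommand{\rme}{{\mathrm e}}
\newcommand{\rmi}{{\mathrm i}}
\newcommand{\Or}{{\mathrm O}}
\newcommand{\Lbar}{\bar{L}}
\newcommand{\Ltot}{{\mathcal L}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title{Value distribution of the eigenfunctions of quantum star graphs\\
from the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Keating, Marklof and Winn on the
value distributions of the eigenfunctions, and of the derivative of the
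spectral determinant, of star graphs with many bonds. Sampled over the
spectrum, the tangents in the spectral determinant become independent Cauchy
variables, except for one which makes their sum vanish. A Gaussian average
turns the normalisation constant of the eigenfunctions into a sum of
conditionally independent terms of finite mean, and both limit distributions
follow from the law of large numbers. No oscillatory integrals have to be
estimated. The spread of the bond lengths need only tend to zero, at any rate.
\end{abstract}

\section{Introduction}

Quantum graphs have served as models of quantum chaos since the work of Kottos
and Smilansky \cite{KS}. Star graphs are an exceptional family, whose spectral
correlations agree with those of \v{S}eba billiards rather than with those of
random matrices \cite{BBK}. Keating, Marklof and Winn \cite{KMW} showed that
their eigenfunctions are exceptional too: as the number of bonds grows, the
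rescaled amplitude on a bond has a limit distribution with an algebraic tail.
Later studies have dealt with the failure of quantum ergodicity \cite{BKW} and
with multifractality \cite{KU,Nie}. Our purpose is to give an elementary proof
of the theorems of \cite{KMW}.

A \emph{star graph} is formed from $v$ bonds $[0,L_j]$, $j=1,\ldots,v$, by
identifying their endpoints $0$. We write $\vec L=(L_1,\ldots,L_v)$ and
$\Ltot=L_1+\cdots+L_v$, and consider the operator $-\rmd^2/\rmd x^2$ with the
conditions
\[
\psi_1(0)=\cdots=\psi_v(0),\qquad \sum_{j=1}^v\psi_j'(0)=0,\qquad
\psi_j'(L_j)=0\quad(1\le j\le v).
\]
The \emph{spectral determinant} and its derivative with respect to $k$ are
\[
Z(k,\vec L)=\sum_{j=1}^v\tan kL_j,\qquad
Z'(k,\vec L)=\sum_{j=1}^v L_j\sec^2kL_j .
\]

Suppose that the lengths are linearly independent over $\Q$, so that no two of
the numbers $\cos kL_j$ vanish together. An eigenfunction with eigenvalue
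$k^2>0$ has components $a_j\cos k(x-L_j)$. It cannot vanish at the centre,
since then at most one $a_j$ would be non-zero, and the condition on the
derivatives would force this one to be zero too. It is therefore a multiple of
the function with components $\cos k(x-L_j)/\cos kL_j$, and the positive
eigenvalues are the squares of the positive zeros $k_1<k_2<\cdots$ of $Z$. The
squared $L^2$ norm of this function is $Z'/2+Z/(2k)$. Hence the normalised
eigenfunction $\psi^{(n)}$ has maximum squared amplitude
\begin{equation}\label{eq:A}
A_i(n,\vec L;v):=\sup_{0\le x\le L_i}|\psi^{(n)}_i(x)|^2
=\frac{2\sec^2k_nL_i}{Z'(k_n,\vec L)}
\end{equation}
on the $i^{\rm th}$ bond.

The results to be proved are as follows. The first two are preliminary and
concern a fixed number of bonds. Theorem numbers in \cite{KMW} refer to its
arXiv version.

\begin{theorem}[{\cite[theorems 1 and 2]{KMW}}]\label{thm:Z}
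The probability that $Z(k,\vec L)/v<y$ tends to
$\pi^{-1}\int_{-\infty}^y(1+x^2)^{-1}\rmd x$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\Lbar>0$ is fixed, $\vec L$ is uniform on
$[\Lbar,\Lbar+\Delta L]^v$, and $k\to\infty$ with $k\Delta L\to\infty$.
\item[(b)] The lengths are fixed and linearly independent over $\Q$, $k$ is
uniform on $[0,K]$, and $K\to\infty$.
\end{enumerate}
\end{theorem}

A far more general form of (b) is due to Aizenman and Warzel \cite{AW}.

\begin{theorem}[{cf.\ \cite[theorems 3 and 5]{KMW}}]\label{thm:finite}
Let the lengths be linearly independent over $\Q$. There are probability
densities $P_v$ (for $v\ge2$) and $Q_{v,i}$ (for $v\ge3$), depending on
$\vec L$ and vanishing on the negative half-line, such that for every $R$
\begin{align*}
\lim_{N\to\infty}\frac1N\#\{n\le N: Z'(k_n,\vec L)/v^2<R\}
&=\int_{-\infty}^R P_v(y)\,\rmd y,\\
\lim_{N\to\infty}\frac1N\#\{n\le N: v^2A_i(n,\vec L;v)<R\}
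&=\int_{-\infty}^R Q_{v,i}(\eta)\,\rmd\eta .
\end{align*}
\end{theorem}

The restrictions on $v$ are needed, because for smaller $v$ the quantities in
question do not vary with $n$. It is also asserted in \cite[theorem 5]{KMW}
that $Q_{v,i}$ does not depend on $i$. We show in section \ref{sec:finite}
that this is not so, although by theorem \ref{thm:Q} the dependence disappears
in the limit.

The main theorems concern the limit $v\to\infty$. They involve the function
\begin{equation}\label{eq:m}
m(\xi)=\frac{2}{\sqrt\pi}\,\rme^{-\xi^2/4}+\xi\erf(\xi/2).
\end{equation}

\begin{theorem}[{cf.\ \cite[theorem 4]{KMW}}]\label{thm:P}
Fix $\Lbar>0$. For each $v$ take lengths in $[\Lbar,\Lbar+\Delta L]$ that are
linearly independent over $\Q$, and suppose that $\Delta L\to0$ as
$v\to\infty$. Then $\int_{-\infty}^RP_v\to\int_{-\infty}^RP$ for every $R$.
Here $P$ is the continuous probability density on $\R$ which vanishes for
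$y\le0$ and is given for $y>0$ by
\begin{equation}\label{eq:P}
P(y)=\frac{\sqrt{\Lbar}}{4\pi y^{3/2}}\int_{-\infty}^\infty
\exp\left(-\frac{\xi^2}4-\frac{\Lbar m(\xi)^2}{4y}\right)m(\xi)\,\rmd\xi .
\end{equation}
\end{theorem}

\begin{theorem}[{cf.\ \cite[theorem 6]{KMW}}]\label{thm:Q}
Under the hypotheses of theorem \ref{thm:P}, and for any choice of bonds
$i=i(v)$, we have $\int_0^RQ_{v,i}\to\int_0^RQ$ for every $R>0$, where
\begin{equation}\label{eq:Q}
Q(\eta)=\frac1{2\pi^{3/2}\eta}\Imag\int_{-\infty}^\infty
\exp\left(-\frac{\xi^2}4-\frac{\Lbar\eta\, m(\xi)^2}8\right)
\erfc\left(\frac{\sqrt{\Lbar\eta}\,m(\xi)}{2\rmi\sqrt2}\right)\rmd\xi .
\end{equation}
This is a continuous probability density on $(0,\infty)$, and as
$\eta\to\infty$
\begin{equation}\label{eq:tail}
Q(\eta)=\frac{\sqrt2}{\sqrt{\Lbar}\,\pi^2\eta^{3/2}}
\int_{-\infty}^\infty\frac{\rme^{-\xi^2/4}}{m(\xi)}\,\rmd\xi+\Or(\eta^{-5/2}).
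\end{equation}
\end{theorem}

In \cite{KMW} these two theorems are proved under the stronger hypothesis
$v\Delta L\to0$. The proof there represents the constraint $Z=0$ by an
oscillatory integral. It proceeds by contour deformation, uniform asymptotics
of complex error functions, a further rotation of contour and Fourier
inversion. The eigenfunctions require a second calculation and a smoothing
argument. The same method is used in \cite{BKW}, and we know of no other proof.

Here both theorems come from a single application of the law of large numbers
(proposition \ref{prop:limit}). This also explains the formulae. The function
$m(\xi)$ is the mean distance from $\xi$ to a centred Gaussian variable of
variance $2$, and $P$ and $Q$ are the densities of
\begin{equation}\label{eq:limits}
Y=\frac{\Lbar\,m(G_1)^2}{G^2}\qquad\text{and}\qquad\frac{2(1+C^2)}{Y},
\end{equation}
where $G$ and $G_1$ are two such Gaussian variables, $C$ is a standard Cauchy
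variable, and the three are independent.

Two ingredients have earlier sources. Proposition \ref{prop:equi} is the
star-graph case of the equidistribution theorem of Barra and Gaspard
\cite{BG}, for which see also \cite{KMW,BW,CdV}. That the limit measure is a
length-weighted mixture of measures attached to the bonds appears in
\cite{CdV,ABB}. We prove the case we need directly, counting zeros with
$\delta(Z)Z'$ as in Kac's formula \cite{Kac} and in \cite{BBK,KMW}. The second
ingredient is to linearise a square by a Gaussian average (the
Hubbard--Stratonovich transformation) and then to interchange two stable
averages. This is a known device in probability; see Donati-Martin, Song and
Yor \cite{DSY}. Our contribution is to combine the two. The proofs rely only on
Weyl's equidistribution theorem and on textbook probability and calculus.

Section \ref{sec:Z} fixes notation and contains the proof of theorem
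\ref{thm:Z}. In section \ref{sec:equi} we prove the equidistribution result and
theorem \ref{thm:finite}. Theorems \ref{thm:P} and \ref{thm:Q} are proved in
sections \ref{sec:P} and \ref{sec:Q}. Section \ref{sec:finite}, which is not
needed for the proofs, gives two exact results for finite $v$.

\section{The Cauchy law for $Z(k,\vec L)$}\label{sec:Z}

Throughout, $C,C_1,C_2,\ldots$ have density $1/(\pi(1+x^2))$, and
$G,G_1,G_2,\ldots$ have density $\rme^{-x^2/4}/(2\sqrt\pi)$. All of them are
independent. For real $a$,
\begin{equation}\label{eq:basic}
\E\,\rme^{\rmi aC}=\rme^{-|a|},\qquad
\E\,\rme^{\rmi aG}=\rme^{-a^2},\qquad
\E\,\rme^{-a^2/G^2}=\rme^{-|a|}.
\end{equation}
The third formula follows from the other two, because $G_1/G$ is a standard
Cauchy variable. So is the tangent of a uniform angle.

Weyl's theorem \cite{Weyl} states the following. If the lengths are linearly
independent over $\Q$ and $k$ is uniform on $[0,K]$, then as $K\to\infty$ the
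law of $k\vec L$ on the torus ${\mathbb T}^v=(\R/\pi{\mathbb Z})^v$ converges
weakly to the uniform law.

\begin{proof}[Proof of theorem \ref{thm:Z}]
In both cases the law of $k\vec L$ on ${\mathbb T}^v$ tends to the uniform law.
In case (b) this is Weyl's theorem. In case (a) the coordinates are
independent, and each is within $\pi/(k\Delta L)$ of uniform in total
variation. The function $v^{-1}\sum_j\tan x_j$ is continuous almost everywhere
on ${\mathbb T}^v$. So $Z/v$ converges in law to $v^{-1}\sum_jC_j$, which is
standard Cauchy by \eqref{eq:basic}.
\end{proof}

\section{Equidistribution at the eigenvalues}\label{sec:equi}

From now on the lengths are linearly independent over $\Q$. Put
$\vec t(k)=(\tan kL_1,\ldots,\tan kL_v)$. Let $J$ be a random bond, independent
of all the variables above, with $\Prob(J=j)=L_j/\Ltot$. Define the random
vector $\vec T=(T_1,\ldots,T_v)$ by
\[
T_l=C_l\quad(l\ne J),\qquad T_J=-\sum_{l\ne J}C_l .
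\]

\begin{proposition}\label{prop:equi}
For every bounded continuous $f:\R^v\to\R$,
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^Nf(\vec t(k_n))=\E f(\vec T).
\]
\end{proposition}

\begin{proof}
Since the limit is a probability law, it suffices to treat $f$ of compact
support. Then $f(\tan x_1,\ldots,\tan x_v)$, extended by zero, is continuous on
${\mathbb T}^v$. In particular $k\mapsto f(\vec t(k))$ is uniformly continuous;
let $\omega$ be its modulus of continuity.

Let $p_1<p_2<\cdots$ be the positive poles of $Z$. The $j^{\rm th}$ bond
contributes a progression of step $\pi/L_j$, and these progressions are
disjoint, so $p_N/N\to\pi/\Ltot$. The function $Z$ is positive on $(0,p_1)$.
On $(p_n,p_{n+1})$ it increases from $-\infty$ to $\infty$, with
$Z'\ge\Ltot$, and its zero there is $k_n$.

Let $\delta_\epsilon$ be a continuous probability density supported in
$[-\epsilon,\epsilon]$. Then $\delta_\epsilon(Z)Z'\,\rmd k$ is a probability
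measure on $(p_n,p_{n+1})$, supported within $\epsilon/\Ltot$ of $k_n$. Summing
over $n$, we obtain
\begin{equation}\label{eq:count}
\left|\frac1N\sum_{n=1}^Nf(\vec t(k_n))
-\frac1N\int_{p_1}^{p_{N+1}}h(\vec t(k))\,\rmd k\right|
\le\omega(\epsilon/\Ltot),
\end{equation}
where
\[
h(\vec t)=f(\vec t)\,\delta_\epsilon(t_1+\cdots+t_v)\sum_{j=1}^vL_j(1+t_j^2).
\]
This function is also continuous and of compact support. By Weyl's theorem, the
second term in \eqref{eq:count} therefore tends, as $N\to\infty$, to
\[
\frac\pi\Ltot\,\E h(C_1,\ldots,C_v)
=\sum_{j=1}^v\frac{L_j}{\Ltot}\int_{\R^{v-1}}
\left[\int_\R f(\vec t)\,\delta_\epsilon(t_1+\cdots+t_v)\,\rmd t_j\right]
\prod_{l\ne j}\frac{\rmd t_l}{\pi(1+t_l^2)} .
\]
Here the factor $1+t_j^2$ has cancelled the Cauchy density of $t_j$. As
$\epsilon\to0$ the bracket converges boundedly to the value of $f$ at
$t_j=-\sum_{l\ne j}t_l$. Hence the whole expression tends to $\E f(\vec T)$,
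while $\omega(\epsilon/\Ltot)\to0$.
\end{proof}

For real $\alpha_1,\ldots,\alpha_v$ we have
$\sum_l\alpha_lT_l=\sum_l(\alpha_l-\alpha_J)C_l$. By \eqref{eq:basic}, the
characteristic function of $\vec T$ is thus
\begin{equation}\label{eq:char}
\E\exp\Bigl(\rmi\sum_{l=1}^v\alpha_lT_l\Bigr)
=\E\exp\Bigl(-\sum_{l=1}^v|\alpha_l-\alpha_J|\Bigr).
\end{equation}

\begin{proof}[Proof of theorem \ref{thm:finite}]
By \eqref{eq:A}, $Z'(k_n,\vec L)$ and $A_i(n,\vec L;v)$ are the values at
$\vec t(k_n)$ of the continuous functions
\[
D(\vec t)=\sum_{j=1}^vL_j(1+t_j^2),\qquad
B_i(\vec t)=\frac{2(1+t_i^2)}{D(\vec t)} .
\]
By proposition \ref{prop:equi}, their empirical distributions converge weakly
to the laws of the positive variables $D(\vec T)$ and $B_i(\vec T)$. It remains
to show that these laws have densities.

The vector $\vec T$ has a positive density on the hyperplane
$H=\{\vec t:\sum_lt_l=0\}$. A non-constant rational function on $H$ has
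non-zero gradient almost everywhere, so it carries an absolutely continuous law
to an absolutely continuous law. The function $D$ is non-constant on $H$ if
$v\ge2$. So is $B_i$ if $v\ge3$, since it is larger at the origin than at any
other point of $H$ with $t_i=0$.
\end{proof}

Thus $P_v$ is the density of $D(\vec T)/v^2$, and $Q_{v,i}$ is the density of
$v^2B_i(\vec T)$.

\section{Distribution of $Z'(k_n)$ as $v\to\infty$}\label{sec:P}

We first note that
\begin{equation}\label{eq:mean}
m(\xi)=\E|G-\xi|,\qquad m(\xi)\ge\frac2{\sqrt\pi}.
\end{equation}
Indeed, both sides of the identity have derivative $\erf(\xi/2)$ and equal
$2/\sqrt\pi$ at $\xi=0$, which is therefore their minimum.

\begin{proposition}\label{prop:limit}
Under the hypotheses of theorem \ref{thm:P}, and for any $i=i(v)$, the pair
$(T_i,D(\vec T)/v^2)$ converges in law to $(C,Y)$, where $Y$ is defined in
\eqref{eq:limits}.
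\end{proposition}

\begin{proof}
Put $S=v^{-2}\sum_lT_l^2$. For $a\in\R$ and $s\ge0$ let
\[
\Phi_v(a,s)=\E\exp(\rmi aT_i-s^2S).
\]
By \eqref{eq:basic}, $\exp(-s^2S)$ is the average of
$\exp(\rmi s\sum_lG_lT_l/v)$ over the Gaussian variables. We average over
$\vec T$ first, using \eqref{eq:char}, and find
\[
\Phi_v(a,s)=\E\exp\Bigl(-\sum_{l=1}^v|\alpha_l-\alpha_J|\Bigr),\qquad
\alpha_l=a\delta_{li}+\frac{sG_l}v .
\]
The event $J=i$ has probability $L_i/\Ltot=\Or(1/v)$. Given any other value of
$J$, we may relabel the Gaussian variables so that $J=1$ and $i=2$. Hence
\[
\Phi_v(a,s)=\E\exp\Bigl(-\Bigl|a+\frac sv(G_2-G_1)\Bigr|
-\frac sv\sum_{l=3}^v|G_l-G_1|\Bigr)+\Or(1/v).
\]
Conditionally on $G_1$, the terms $|G_l-G_1|$ are independent and identically
distributed, with mean $m(G_1)$. By the strong law of large numbers the
exponent tends almost surely to $-|a|-s\,m(G_1)$. Bounded convergence and
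\eqref{eq:basic} now give
\[
\lim_{v\to\infty}\Phi_v(a,s)=\rme^{-|a|}\,\E\,\rme^{-s\,m(G_1)}
=\E\exp\left(\rmi aC-s^2\,\frac{m(G_1)^2}{G^2}\right).
\]

It follows that $(T_i,S)$ converges in law to $(C,m(G_1)^2/G^2)$. To see this,
take $s=0$ or $a=0$: by the continuity theorems for Fourier and Laplace
transforms \cite[chapters XV and XIII]{Feller} each coordinate converges in
law, so the pairs are tight. Every limit point has the joint Fourier--Laplace
transform just found, and this transform determines a law on
$\R\times[0,\infty)$.

Finally, $D(\vec T)/v^2=\Lambda\,(v^{-1}+S)$, where $\Lambda$ is a weighted
average of the lengths. Since $|\Lambda-\Lbar|\le\Delta L\to0$, the proposition
follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:P}]
By proposition \ref{prop:limit}, we need only find the density of $Y$. The
density of $1/G^2$ is
\[
p(y)=\frac{\rme^{-1/(4y)}}{2\sqrt\pi\,y^{3/2}}\quad(y>0),\qquad
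p(y)=0\quad(y\le0).
\]
Given $G_1=\xi$, the variable $Y$ therefore has density $b^{-1}p(y/b)$, with
$b=\Lbar m(\xi)^2$. Averaging over $\xi$ gives \eqref{eq:P}. The function $p$
is bounded and continuous on $\R$, and $b\ge4\Lbar/\pi$ by \eqref{eq:mean}. So
$P$ is continuous, by dominated convergence.
\end{proof}

\section{Distribution of the eigenfunctions as $v\to\infty$}\label{sec:Q}

\begin{proof}[Proof of theorem \ref{thm:Q}]
Since $Y>0$, proposition \ref{prop:limit} shows that $v^2B_i(\vec T)$ converges
in law to
\[
\frac{2(1+C^2)}{Y}=\frac{8U}{\Lbar\,m(G_1)^2},\qquad U=\frac{(1+C^2)\,G^2}{4}.
\]
We compute the density of this limit. The variable $G^2/4$ has density
$\rme^{-u}/\sqrt{\pi u}$, and $1+C^2=\sec^2\theta$ with $\theta$ uniform on
$(0,\pi/2)$. The substitution $r=\sqrt u\sin\theta$ shows that $U$ has density
\[
\frac2\pi\int_0^{\pi/2}\frac{\cos\theta}{\sqrt{\pi u}}\,
\rme^{-u\cos^2\theta}\,\rmd\theta=\frac{2F(\sqrt u)}{\pi^{3/2}u},
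\qquad F(x):=\rme^{-x^2}\int_0^x\rme^{r^2}\rmd r .
\]
Rescaling and averaging over $G_1=\xi$, we find that the limit has density
\begin{equation}\label{eq:QF}
\frac1{\pi^2\eta}\int_{-\infty}^\infty\rme^{-\xi^2/4}\,
F\Bigl(m(\xi)\sqrt{\Lbar\eta/8}\Bigr)\,\rmd\xi .
\end{equation}
This is \eqref{eq:Q}, because
$\Imag\erfc(x/\rmi)=(2/\sqrt\pi)\int_0^x\rme^{r^2}\rmd r$ for real $x$.

The function $F$ is Dawson's integral. It is continuous, and
$F(x)=1/(2x)+\Or(x^{-3})$ as $x\to\infty$ (integrate by parts, or see
\cite[7.1.23]{AS}). In particular $F$ is bounded, so \eqref{eq:QF} is
continuous on $(0,\infty)$. Since $m\ge2/\sqrt\pi$, the expansion of $F$ may be
inserted in \eqref{eq:QF} uniformly in $\xi$, and this gives \eqref{eq:tail}.
\end{proof}

\section{Exact results for finite $v$}\label{sec:finite}

The calculation in section \ref{sec:P} also determines $P_v$ for arbitrary
rationally independent lengths.

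\begin{proposition}
Let $W=\sum_{l=1}^v\bigl|\sqrt{L_l}\,G_l-\sqrt{L_J}\,G_J\bigr|$. Then
$D(\vec T)$ has the same law as $\Ltot+W^2/G^2$.
\end{proposition}

\begin{proof}
For $s\ge0$, take $\alpha_l=s\sqrt{L_l}\,G_l$ in \eqref{eq:char} and average
over the $G_l$. By \eqref{eq:basic},
\[
\E\,\rme^{-s^2(D(\vec T)-\Ltot)}=\E\,\rme^{-sW}=\E\,\rme^{-s^2W^2/G^2},
\]
so the two Laplace transforms agree.
\end{proof}

We end with the dependence on the bond that was mentioned after theorem
\ref{thm:finite}.

\begin{proposition}
If $v\ge3$ and $i\ne j$, then the laws with densities $Q_{v,i}$ and $Q_{v,j}$
are different.
\end{proposition}

\begin{proof}
As $\vec T$ has a positive density on $H$, the support of $Q_{v,i}$ has right
endpoint $v^2\sup_HB_i$. Put $\rho_i=(\sum_{l\ne i}L_l^{-1})^{-1}$. By the
Cauchy--Schwarz inequality, the minimum of $\sum_{l\ne i}L_lt_l^2$ over the
points of $H$ with a given $t_i$ is $\rho_it_i^2$. Since
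$L_i+\rho_i\le\Ltot$,
\[
\sup_HB_i=\sup_{t\in\R}\frac{2(1+t^2)}{\Ltot+(L_i+\rho_i)t^2}
=\frac2{L_i+\rho_i}.
\]
With $r=\sum_{l\ne i,j}L_l^{-1}>0$ we have $\rho_i=L_j/(1+rL_j)$, and so
\[
(L_i+\rho_i)-(L_j+\rho_j)
=(L_i-L_j)\left(1-\frac1{(1+rL_i)(1+rL_j)}\right)\ne0 .
\]
The two supports therefore have different endpoints.
\end{proof}

\end{document}
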